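\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=23mm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Prst}{\mathrm{Pr}^{\mathrm{L}}_{\mathrm{st}}}
\newcommand{\intmap}{\underline{\mathrm{Map}}}
\newcommand{\id}{\mathrm{id}}
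\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator*{\colim}{colim}

\title{\bfseries\large ADELIC RESOLUTIONS OF DUALIZABLE CATEGORIES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a dualizable stable $\infty$-category over a base stratified by an arbitrary spectral space has a functorial resolution by an exact complex of dualizable categories glued from iterated completions. For a finite chain of idempotents, this lifts Kim's motivic limit cube to the level of categories. We then prove that every localizing invariant, with no continuity assumption, satisfies adelic descent when the space has finite Krull dimension. This removes the Noetherian hypothesis from Kim's adelic descent theorem. Descent also holds over valuation rings of any rank, while over Noetherian rings the hypothesis on the dimension is necessary.
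\end{abstract}

{\small\tableofcontents}

\section{Introduction}

This article is about the way in which a dualizable presentable stable $\infty$-category is assembled from its localizations and completions. We construct an exact complex of such categories which plays the role of Beilinson's adelic resolution \cite{Bei}, and we use it to prove adelic descent for all localizing invariants with no Noetherian hypothesis.

Efimov \cite{Ef1} extended localizing invariants from small stable $\infty$-categories to dualizable ones. We write $\K$ for the resulting extension of nonconnective K-theory, called continuous K-theory. Dualizable categories have a good notion of completion. For an ideal $I$ of a Noetherian ring $R$, the internal mapping object from the $I$-nilpotent modules to $\Mod_R$ is a category of nuclear modules, and its K-theory is $\lim_n\K(R/I^n)$ \cite{Ef2}. Kim used such completions to generalize a formal gluing square of Clausen and Scholze. A finite chain $\Gamma_n\subseteq\dots\subseteq\Gamma_1$ of smashing ideals in a rigid base determines completion functors $\phi_0,\dots,\phi_n$ along its strata, and \cite[Th.~1.1]{Kim} gives
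\begin{equation}\label{eq:kim}
E(\C)\simeq\lim_{0\le i_0<\dots<i_r\le n}E(\phi_{i_0}\cdots\phi_{i_r}\C)
\end{equation}
for every localizing invariant $E$. For the codimension filtration of a finite-dimensional Noetherian ring, $\phi_i$ is the product of the completed localizations at the points of codimension $i$, and (\ref{eq:kim}) becomes the adelic descent theorem \cite[Th.~1.4]{Kim}.

Two questions are left open. First, (\ref{eq:kim}) concerns only the values of $E$, and one may ask whether it comes from a resolution of $\C$ itself. Second, its proof is an induction along the chain, and a general ring has no finite chain to take the place of the codimension filtration. The formula with products over points fails already in dimension $0$: the ring of locally constant functions from the Cantor set $Y$ to a field has $\K_0=C(Y,\mathbb{Z})$, which is not $\prod_Y\mathbb{Z}$. We answer the first question and give a descent theorem which does not need a chain.

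\subsection{Main results}

Let $\R\in\mathrm{CAlg}(\Prst)$, not necessarily rigid, and let $\X=\Mod_\R(\Prst)^{\mathrm{dual}}$ be the $\infty$-category of dualizable $\R$-modules and internal left adjoints. An \emph{exact sequence} in $\X$ is a cofiber sequence whose first map is fully faithful. A \emph{localizing invariant} is any functor $E$ from $\X$ to a stable $\infty$-category which preserves zero objects and takes exact sequences to fiber sequences. We call $E$ \emph{finitary} if it also preserves filtered colimits.

A \emph{stratification} of $\R$ over a spectral space $X$ is a homomorphism of bounded lattices $Z\mapsto\Gamma_Z$ from the constructible closed subsets of $X$ to the smashing ideals of $\R$. By Stone duality, every sublattice of smashing ideals gives one. A finite chain is the case $X=[n]$. An $\mathbb{E}_\infty$-ring $R$ gives a stratification of $\Mod_R$ over $\Spec\pi_0R$, and a rigid compactly generated $\R$ is stratified over its Balmer spectrum \cite{BF}.

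Write $X$ as the limit of its finite quotient posets $P$. Each $p\in P$ has a completion functor $\phi_p$, defined as in \cite{Kim}. For $\C\in\X$, the categories
\[
A^r(\C)=\colim_P\prod_{p_0\le\dots\le p_r\text{ in }P}\phi_{p_0}\cdots\phi_{p_r}\C
\]
form a cosimplicial object of $\X$ under $\C$ (Construction \ref{con:adeles}). For $X=[n]$, the totalization of $E(A^\bullet\C)$ is the right side of (\ref{eq:kim}). Our first result has no hypothesis on $X$.

\begin{theorem}[Theorem \ref{thm:res}]\label{thm:A}
For every stratification of $\R$ and every $\C\in\X$, there is a natural exact complex
\[
0\to\C\to\N^0\to\N^1\to\N^2\to\cdots
\]
in $\X$. That is, there are exact sequences $\Z^r\to\N^r\to\Z^{r+1}$ with $\Z^0=\C$. It has the following properties.
\begin{enumerate}
\item[(1)] We have $\N^r=\colim_P\N^r_P$, where $\N^r_P$ has a semiorthogonal decomposition with one component $\phi_{p_0}\cdots\phi_{p_r}\C$ for each chain $p_0<\dots<p_r$ in $P$.
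\item[(2)] We have $\N^r\simeq\Z^r\simeq0$ for $r>\dim X$.
\item[(3)] Let $E$ be a localizing invariant. If $X$ is finite or $E$ is finitary, then the fiber of $E(\C)\to\Tot_mE(A^\bullet\C)$ is $\Omega^{m+1}E(\Z^{m+1})$ for all $m\ge0$.
\end{enumerate}
\end{theorem}

\begin{example}
For $X=[n]$, parts (2) and (3) give back (\ref{eq:kim}). If $n=1$, an object of $\N^0$ consists of $a\in\phi_0\C$, $b\in\phi_1\C$ and a map $\gamma$ from the image of $a$ to the image of $b$ in $\N^1=\phi_0\phi_1\C$. The differential sends it to $\fib(\gamma)$. If $n=2$, the complex has the form
\[
0\to\C\to\langle\phi_0\C,\phi_1\C,\phi_2\C\rangle\to\langle\phi_0\phi_1\C,\phi_0\phi_2\C,\phi_1\phi_2\C\rangle\to\phi_0\phi_1\phi_2\C\to0.
\]
\end{example}

Our second result extends (\ref{eq:kim}) from finite chains to lattices of any cardinality. It is stated in terms of the \emph{adelic dimension} of $\C$ (Definition \ref{def:adim}), which is at most the Krull dimension of $X$.

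\begin{theorem}[Theorem \ref{thm:descent}]\label{thm:B}
Suppose that $X$ has Krull dimension at most $n$, or more generally that $\C$ has adelic dimension at most $n$. Then, for every localizing invariant $E$, there is a natural equivalence
\[
E(\C)\simeq\Tot_nE(A^\bullet\C)=\lim_{0\le i_0<\dots<i_r\le n}E(A^r\C).
\]
\end{theorem}

\begin{corollary}[Subsection \ref{ss:rings}]\label{cor:C}
Let $R$ be an $\mathbb{E}_\infty$-ring, let $\C$ be a dualizable $R$-linear category, and let $E$ be a localizing invariant.
\begin{enumerate}
\item[(1)] Suppose that $\pi_0R$ has Krull dimension at most $n$. Stratify $\Mod_R$ by the lattice generated by the constructible closed subsets of $\Spec\pi_0R$ and $k\ge0$ further Thomason subsets. Then $E(\C)\simeq\Tot_{n+k}E(A^\bullet\C)$. If $\pi_0R$ is Noetherian and the further subsets form the codimension filtration, this is the equivalence of \cite[Th.~1.4]{Kim}.
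\item[(2)] If $R$ is a valuation ring of any rank and $X=\Spec R$, there is a fiber sequence
\[
E(\C)\to E\Big(\colim_P\prod_p\phi_p\C\Big)\to E\Big(\colim_P\prod_{p<q}\phi_p\phi_q\C\Big).
\]
\end{enumerate}
\end{corollary}

One might hope to drop the dimension hypothesis as well. This is impossible, and the size of the cube is optimal.

\begin{proposition}[Subsection \ref{ss:rings}]\label{prop:D}
Let $R$ be a connective $\mathbb{E}_\infty$-ring with $\pi_0R$ Noetherian, and let $X=\Spec\pi_0R$. The map $\K(\C)\to\Tot_n\K(A^\bullet\C)$ is an equivalence for all $\C$ if and only if $\dim X\le n$. The map $\K(\C)\to\Tot\K(A^\bullet\C)$ is an equivalence for all $\C$ if and only if $\dim X<\infty$.
\end{proposition}

Let us compare these statements with earlier work. Besides \cite{Kim}, adelic descent for localizing invariants was proved in \cite{Kim21} for perfect modules over the adeles of a finite-dimensional Noetherian scheme. Konovalov \cite{Kon} proved it for nuclear modules over the solid adeles of a scheme of finite type over $\mathbb{Z}$, and showed that this cube is also a limit of categories. Categorical fracture squares appear in Naumann--Pol--Ramzi \cite{NPR} and, for dualizable modules, in Jin \cite{Jin}, who builds on work of Zhou. Our Proposition \ref{prop:limit} is the analogue of these for a finite poset, in the spirit of \cite{AMR}. That finite Krull dimension can replace Noetherianity in descent problems is a theme of Clausen--Mathew \cite{CM}.

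For $X=[1]$, Theorem \ref{thm:A} is an instance of Tamme's lax pullback sequence \cite{Tam}. Embeddings into a category glued from a punctured cube occur in the work of De Deyn \cite{DD}. Our passage from a cosimplicial category to a complex is modelled on Dyckerhoff's categorified Dold--Kan correspondence \cite{Dyc,CDW}. The comparison behind Theorem \ref{thm:A}(3) is like Efimov's comparison of sheaves on a spectral space with sheaves for its constructible topology \cite{Ef1}.

For finitary $E$, Theorem \ref{thm:B} follows easily from the case of finite posets by passing to the colimit. Over a rigid base, invariants preserving $\aleph_1$-filtered colimits are known to factor through the universal finitary one \cite{RSW,Ef3}. The difficulty is to keep the full generality of (\ref{eq:kim}), where $E$ need not commute with any infinite colimit. For this, every exact sequence in the proof has to be functorial under refinement of $P$, which rules out an induction over the strata.

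Our method is as follows. After the preliminaries of Section \ref{sec:prelim} and Subsection \ref{ss:strat}, we attach in \ref{ss:words} a category to each word in the letters $+,-,0$. It is glued from iterated completions, and the letters say whether the gluing in each variable is lax, oplax or absent. The words $0\cdots0$ give $A^\bullet(\C)$, and the words $+\cdots+$ give the resolution, which is constructed in \ref{ss:res}. The key observation is that restricting two adjacent variables with different letters to their diagonal produces the letter $0$. In \ref{ss:descent}, this leads to a proof of Theorem \ref{thm:B} by descending induction on the length of a word. Rings are treated in \ref{ss:rings}.

There are two limits to what we prove. Theorem 1.1 of \cite{Kim} is stated for an abstract pointed monoidal $\infty$-category. We use lax limits, and so treat only dualizable modules, the case of all the applications there. Also, outside the Noetherian case we do not claim that finite adelic dimension is necessary for descent.

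\section{Categorical preliminaries}\label{sec:prelim}

We record the facts about dualizable modules that we need, and then give a criterion for a cosimplicial category to define an exact complex.

\subsection{Dualizable modules}

By a module we mean an object of $\Mod_\R(\Prst)$, and $\otimes$ is taken over $\R$. A map of modules is an \emph{internal left adjoint} if its right adjoint preserves colimits and is $\R$-linear. We use three results of Ramzi \cite{Ram}.
\begin{enumerate}
\item[(R1)] The $\infty$-category $\X$ is presentable and closed symmetric monoidal. Its tensor products, colimits and finite products are computed in $\Mod_\R(\Prst)$. We write $\intmap$ for its internal mapping objects.
\item[(R2)] A filtered colimit of fully faithful morphisms of $\X$ is fully faithful (see also \cite[Lem.~2.2]{Kim}). Hence filtered colimits of exact sequences are exact.
\item[(R3)] The category of modules over an $\R$-linear colimit preserving monad on a dualizable module is dualizable.
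\end{enumerate}
For rigid $\R$, the exact sequences are the fiber-cofiber sequences of $\X$ by \cite[Lem.~2.7]{Kim}.

\begin{lemma}\label{lem:ila}
(1) Let $i_u:\D_u\to\LL$ be finitely many internal left adjoints with dualizable sources, whose images generate $\LL$ under colimits. Then $\LL$ is dualizable, and a map of modules $F$ out of $\LL$ is an internal left adjoint if all $Fi_u$ are.

(2) A map of modules $F$ into a finite limit of modules, or into $\Fun(Q,\D)$ for a finite poset $Q$, is an internal left adjoint if all its components are.
\end{lemma}

\begin{proof}
(1) The right adjoints $i_u^R$ are linear, preserve colimits and are jointly conservative. The first claim follows from the Barr--Beck--Lurie theorem and (R3). The second follows from $(Fi_u)^R=i_u^RF^R$.

(2) The right adjoint is $y\mapsto\lim_tF_t^R(y_t)$ in the first case and $y\mapsto\lim_{s\le t}F_s^R(y_t)$ in the second. Both limits are finite.
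\end{proof}

\begin{remark}\label{rem:sod}
Let $i:\D\to\D'$ and $\rho:\D'\to\D$ be maps in $\Prst$. Suppose that $i$ is fully faithful and $\rho$ is left or right adjoint to $i$. Then $\D$ and $\ker\rho$ form a semiorthogonal decomposition of $\D'$. In particular, $\ker\rho\to\D'/\D$ and $\D'/\ker\rho\to\D$ are equivalences. We call such an $(i,\rho)$ an \emph{adjoint retraction}.
\end{remark}

\subsection{Regular cosimplicial objects}

Let $\Delta_+$ be the category of finite linear orders and $\Delta$ the full subcategory of nonempty ones. Let $\Delta_\bot$ have the objects of $\Delta$ and the maps preserving least elements. We write $\star$ for concatenation and $*$ for the one-point order.

For a functor $M$ from $\Delta_+$ to a stable $\infty$-category, put $\Tot_mM=\lim_{\emptyset\ne I\subseteq[m]}M(I)$. This is the usual partial totalization \cite[Lem.~1.2.4.17]{HA}. We call $M$ \emph{split} if $M(K)=F(*\star K)$ for a functor $F$ on $\Delta_\bot$, or if the same holds with greatest elements in place of least ones. A split $M$ is a limit diagram.

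For $M$ with values in $\X$, in $\Prst$ or in a stable $\infty$-category, define $\partial M$ on $\Delta_+$ by
\[
\partial M(K)=\cofib\big(M(K)\to M(*\star K)\big).
\]

\begin{definition}
A functor $M$ from $\Delta_+$ to $\X$ or to $\Prst$ is \emph{regular} if $\partial^rM(K)\to\partial^rM(*\star K)$ is fully faithful for all $r\ge0$ and all $K\in\Delta_+$.
\end{definition}

\begin{lemma}\label{lem:regular}
Regular functors $M:\Delta_+\to\X$ are closed under filtered colimits. For regular $M$, the sequences $\partial^rM(\emptyset)\to\partial^rM(*)\to\partial^{r+1}M(\emptyset)$ are exact, and for every localizing invariant $E$,
\[
\fib\big(EM(\emptyset)\to\Tot_mEM\big)\simeq\Omega^{m+1}E\big(\partial^{m+1}M(\emptyset)\big).
\]
\end{lemma}

\begin{proof}
The operation $\partial$ commutes with colimits, so the first claim follows from (R2). Exactness holds by definition. Regularity gives $E\partial^rM\simeq\partial^rEM$ by induction on $r$. Finally, $\partial^{m+1}(EM)(\emptyset)$ is the total cofiber of the cube $I\mapsto EM(I)$, $I\subseteq[m]$, and the left side of the formula is its total fiber.
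\end{proof}

Every injection $i:J\to J'$ in $\Delta_\bot$ has the retraction $\rho_i(y)=\max\{x:i(x)\le y\}$.

\begin{lemma}\label{lem:split}
Let $F:\Delta_\bot\to\Prst$ be such that $(F(i),F(\rho_i))$ is an adjoint retraction for every injection $i$. Then $M(K)=F(*\star K)$ is regular.
\end{lemma}

\begin{proof}
Let $\mu_J:*\star J\to J$ send $*$ to $\min J$. This map is natural in $J\in\Delta_\bot$, so $F'(J)=\ker F(\mu_J)$ is a functor on $\Delta_\bot$. It satisfies the hypothesis of the lemma: we have $\rho_{*\star i}=*\star\rho_i$, and both functors of the corresponding adjunction preserve the kernels.

The map $M(K)\to M(*\star K)$ is $F(i)$ for the injection $i:*\star K\to *\star *\star K$ omitting the second element. So it is fully faithful. Since $\rho_i=\mu_{*\star K}$, Remark \ref{rem:sod} shows that the natural map $F'(*\star K)\to\partial M(K)$ is an equivalence. Thus $\partial M$ has the same form as $M$, and we conclude by induction.
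\end{proof}

\begin{lemma}\label{lem:normal}
Let $M:\Delta_+\to\Prst$ and write $M^r=M([r])$. Suppose that $d^i:M^r\to M^{r+1}$ and $s^i:M^{r+1}\to M^r$ form an adjoint retraction whenever $0\le i\le r$. Then the projection $M^r\to\partial^rM(*)$ restricts to an equivalence on $\bigcap_{i<r}\ker s^i$.
\end{lemma}

\begin{proof}
We have $(\partial M)^r=M^{r+1}/d^0M^r$, and its operators $d^i,s^i$ are induced by $d^{i+1},s^{i+1}$. These preserve the images of $d^0$. So their adjunction descends to the quotients, and its invertible unit or counit stays invertible. Hence $\partial M$ again satisfies the hypothesis.

By Remark \ref{rem:sod}, the subcategory $\ker s^0\subseteq M^{r+1}$ maps by an equivalence to $(\partial M)^r$. Since $s^0s^{i+1}=s^is^0$, the operator $s^{i+1}$ preserves these kernels, and it corresponds to $s^i$ on $\partial M$. Induct on $r$.
\end{proof}

\section{Adelic gluing diagrams}

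Throughout this section we fix a stratification of $\R$ over a spectral space $X$ and an object $\C\in\X$. All constructions are natural in $\C$. We first work with a finite quotient of $X$, keeping track of refinements, and then pass to the colimit.

\subsection{Stratifications and iterated completions}\label{ss:strat}

A smashing ideal is a subcategory $\Gamma=e\otimes\R$, where $e\to1$ is an idempotent of $\R$. It gives an exact sequence $\Gamma\to\R\to L$ in $\X$ with $\Gamma\otimes L\simeq0$. Smashing ideals form a distributive lattice, in which meets are given by tensoring the $\Gamma$'s and joins by tensoring the $L$'s \cite{BF,Aok}. We write $e_Z$, $\Gamma_Z$ and $L_Z$ for the data attached to a constructible closed $Z\subseteq X$.

Order $X$ by $x\le y$ if $y\in\overline{\{x\}}$. A finite bounded sublattice of constructible closed subsets is the lattice of up-sets of a finite poset $P$, and it comes with a surjection $X\to P$. We call $P$ a \emph{finite quotient} of $X$. A larger sublattice gives a \emph{refinement} $\pi:P'\to P$. The finite quotients are directed under refinement, and $X=\lim P$ as an ordered set. For $p\in P$, put
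\[
G_p=\Gamma_{P_{\ge p}}\otimes L_{P\setminus P_{\le p}},\qquad\phi_p=\intmap\big(\Gamma_{P_{\ge p}},G_p\otimes-\big):\X\to\X.
\]
For $P=[n]$ these are the functors in (\ref{eq:kim}). A \emph{$G_p$-equivalence} is a map inverted by $G_p\otimes-$.

\begin{lemma}\label{lem:strata}
Let $P$ be a finite quotient and let $p,q\in P$.
\begin{enumerate}
\item[(1)] Let $U\subseteq P$ be an up-set. The pair $(G_p\otimes\Gamma_U,G_p\otimes L_U)$ is $(G_p,0)$ if $p\in U$, and $(0,G_p)$ otherwise.
\item[(2)] An internal left adjoint $F$ between modules is fully faithful, resp.\ an equivalence, if and only if $G_p\otimes F$ is so for all $p\in P$.
\item[(3)] The functor $\phi_p$ is the localization of $\X$ at the $G_p$-equivalences.
\item[(4)] If $q\not\le p$, then $G_q\otimes\phi_p(-)\simeq0$, and hence $\phi_q\phi_p\simeq0$.
\item[(5)] If a refinement sends $p'$ to $p$, then every $G_p$-equivalence is a $G_{p'}$-equivalence.
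\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $p\in U$ then $P_{\ge p}\subseteq U$, and otherwise $U\subseteq P\setminus P_{\le p}$.

(2) A maximal chain of up-sets gives a finite filtration of $1\in\R$. Its graded pieces are
\[
g_p=\cofib(e_U\to e_{U\cup\{p\}})\simeq\cofib(e_{P_{>p}}\to e_{P_{\ge p}})\simeq e_{P_{\ge p}}\otimes\cofib(e_{P\setminus P_{\le p}}\to1).
\]
The endofunctor $g_p\otimes-$ of $\R$ factors linearly through $G_p$. Hence a map of modules $\Phi$ is zero as soon as all $G_p\otimes\Phi$ are zero. Apply this to the fibers of the unit and the counit of $F\dashv F^R$.

(3) By \cite[Prop.~3.4]{Kim}, the functor $\Gamma_{P_{\ge p}}\otimes-$ from $\X$ to the $\Gamma_{P_{\ge p}}$-comodules has the fully faithful right adjoint $\intmap(\Gamma_{P_{\ge p}},-)$. Tensoring with $L=L_{P\setminus P_{\le p}}$ is a localization of the category of comodules. The composite localization is $\phi_p$.

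(4) All maps $\D\to L\otimes\D$ are $G_p$-equivalences, so the values of $\phi_p$ are $L$-modules. By (1), $G_q\otimes L\simeq0$.

(5) By (1), $G_{p'}\otimes G_p\simeq G_{p'}$.
\end{proof}

\begin{construction}\label{con:adeles}
For localization functors of $\X$, write $\psi\le\psi'$ if every $\psi$-equivalence is a $\psi'$-equivalence. If $\psi_1,\dots,\psi_k\le\psi'$ with $k\ge0$, then $\id\to\psi_1\cdots\psi_k$ is a pointwise $\psi'$-equivalence. So the space of maps $\psi_1\cdots\psi_k\to\psi'$ under $\id$ is contractible. These maps form a nonsymmetric coloured operad whose operation spaces are empty or contractible, and it maps to $\Fun(\X,\X)$.

Passing to the monoidal envelope and using Lemma \ref{lem:strata}(5), we obtain a functor
\[
(P,u)\mapsto A_u=\phi_{u(0)}\cdots\phi_{u(r)}\C.
\]
Its source is the ordinary category of pairs consisting of a finite quotient $P$ and a monotone map $u:[r]\to P$, $r\ge-1$. A morphism $(P,u)\to(P',u')$ is a refinement $\pi:P'\to P$ with a monotone map $\alpha$ such that $\pi u'\alpha=u$. The projection $(P,u)\mapsto(P,[r])$ is a right fibration with finite fibers. Right Kan extension along it gives augmented cosimplicial objects $A_P^\bullet$, functorial under refinement, and we put
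\[
A_P^r=\prod_{u:[r]\to P}A_u,\qquad A^\bullet(\C)=\colim_PA_P^\bullet.
\]
\end{construction}

Let $\sd P$ be the poset of nonempty chains $\sigma\subseteq P$, viewed as injective simplices. Since $\phi_p\phi_p\simeq\phi_p$, the natural map $A_u\to A_{\im u}$ is an equivalence.

\begin{definition}\label{def:adim}
The object $\C$ has \emph{adelic dimension at most $n$} if every finite quotient $P$ has a refinement $\pi:P'\to P$ such that $A_\sigma\simeq0$ for all $\sigma\in\sd P'$ with $|\pi(\sigma)|>n+1$.
\end{definition}

\begin{lemma}\label{lem:adim}
The adelic dimension of $\C$ is at most $\dim X$. If $x\in X$ is such that $\Gamma_Z\otimes\C\simeq0$ whenever $x\notin Z$, then it is at most $\dim X_{\le x}$.
\end{lemma}

\begin{proof}
Suppose $\dim X\le n$ and fix $P$. For a refinement $P'$, let $T_{P'}$ be the finite set of monotone maps $[n+1]\to P'$ whose composite to $P$ is injective. An element of $\lim_{P'}T_{P'}$ would be a chain of length $n+1$ in $X$. A cofiltered limit of nonempty finite sets is nonempty, so some $T_{P'}$ is empty.

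In the second case, $A_\sigma\not\simeq0$ forces $\max\sigma$ to lie below the image $\bar x$ of $x$. Repeat the argument with $P'_{\le\bar x}$ in place of $P'$.
\end{proof}

\subsection{Lax gluing along words}\label{ss:words}

A \emph{word} $w$ is a finite linear order whose elements $i$ carry letters $w_i\in\{+,-,0\}$. A morphism $\alpha:w\to w'$ is a monotone map with $w'_{\alpha(i)}\in\{w_i,0\}$ for all $i$. We write $vw$ for concatenation, $|w|$ for length, and $a^K$ for the order $K$ with the constant letter $a$.

For a poset $Q$, let $Q^w$ be the set of monotone maps $u:w\to Q$. We order it by declaring $u\le u'$ if
\[
u_i\le u'_i\text{ when }w_i=+,\qquad u_i\ge u'_i\text{ when }w_i=-,\qquad u_i=u'_i\text{ when }w_i=0.
\]
This poset is covariant in $Q$ and contravariant in $w$.

For a diagram of posets $W$ and a diagram of modules $B$ of the same shape, let $\Nat(W,B)=\int_t\Fun(W_t,B_t)$, the end being taken in $\Mod_\R(\Prst)$. If $c$ is left adjoint to the inclusion $\iota$ of a full subcategory of the index category, then $\iota^*$ is left adjoint to $c^*$, and so
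\begin{equation}\label{eq:reflect}
\Nat(W,B\circ c)\simeq\Nat(W\circ\iota,B).
\end{equation}
The construction $\Nat(-,B)$ is $2$-functorial. In particular:
\begin{itemize}
\item[$(\dagger)$] Let $d:W\to W'$ and $q:W'\to W$ be maps of diagrams of posets with $qd=\id$, and with $dq\le\id$ or $dq\ge\id$. Then $(q^*,d^*)$ is an adjoint retraction.
\end{itemize}

\begin{definition}
For a word $w$ and a finite quotient $P$, put $\LL_P^w=\Nat_{[k]\in\Delta}([k]^w,A_P^k)$.
\end{definition}

This is covariant in $w$ and under refinement. By the Yoneda lemma, $\LL_P^{0^{[r]}}\simeq A_P^r$, naturally in $[r]\in\Delta$.

The diagram $A_P^\bullet$ is right Kan extended from the category of simplices of $P$, and $u\mapsto\im u$ is left adjoint to the inclusion of $\sd P$ into that category. So (\ref{eq:reflect}) expresses $\LL_P^w$ as a finite limit:
\begin{equation}\label{eq:finite}
\LL_P^w\simeq\Nat_{\sigma\in\sd P}(\sigma^w,A_\sigma).
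\end{equation}
For nonempty $w$, an object $x$ thus has values $x_u\in A_u$ for $u\in P^w$, and these detect equivalences. For a morphism of words $\alpha$ and a refinement $\pi$, the image of $x$ takes at $u'$ the value obtained by applying $A_{\pi u'\alpha}\to A_{u'}$ to $x_{\pi u'\alpha}$.

\begin{lemma}\label{lem:cone}
Let $\sd_pP\subseteq\sd P$ consist of the chains with least element $p$. Naturally in $w$,
\[
G_p\otimes\LL_P^w\simeq\Nat_{\sigma\in\sd_pP}(\sigma^w,G_p\otimes A_\sigma).
\]
\end{lemma}

\begin{proof}
Put $B_\sigma=G_p\otimes A_\sigma$. As $G_p$ is dualizable, tensoring with it commutes with the end in (\ref{eq:finite}). By Lemma \ref{lem:strata}(4), $B_\sigma\simeq0$ unless $\sigma\subseteq P_{\ge p}$. Hence $B$ is right Kan extended from $\sd(P_{\ge p})$, and we may restrict the end to this subposet. There, $B_\sigma\to B_{\sigma\cup\{p\}}$ is an equivalence by Lemma \ref{lem:strata}(3). Now apply (\ref{eq:reflect}) to $c(\sigma)=\sigma\cup\{p\}$.
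\end{proof}

\begin{proposition}\label{prop:limit}
The map $\C\to\LL_P^\emptyset=\lim_{\sigma\in\sd P}A_\sigma$ is an equivalence.
\end{proposition}

\begin{proof}
It is an internal left adjoint by Lemma \ref{lem:ila}(2). Since $\{p\}$ is initial in $\sd_pP$, Lemma \ref{lem:cone} identifies its tensor product with $G_p$ with the equivalence $G_p\otimes\C\to G_p\otimes\phi_p\C$. Apply Lemma \ref{lem:strata}(2).
\end{proof}

For $w$ nonempty and $S\subseteq P^w$, let $\LL_P^w\langle S\rangle$ be the full subcategory of objects $x$ with $x_u\simeq0$ for all $u\notin S$.

\begin{lemma}\label{lem:structure}
Let $w$ be nonempty and let $S\subseteq P^w$.
\begin{enumerate}
\item[(1)] The module $\LL_P^w\langle S\rangle$ has a semiorthogonal decomposition with components $A_u$, $u\in S$.
\item[(2)] It is dualizable. A map of modules $F$ into it is an internal left adjoint if and only if $\ev_uF$ is one for all $u$.
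\item[(3)] Every localizing invariant inverts $\ev:\LL_P^w\langle S\rangle\to\prod_{u\in S}A_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A functor on a poset which vanishes outside one element is the same as its value at that element. Hence $\LL_P^w\langle\{u\}\rangle\simeq\Nat_\sigma(\sigma^w\cap\{u\},A_\sigma)$. The weight here is corepresented by $\im u$, so this category is $A_u$. We get fully faithful maps $i_u:A_u\to\LL_P^w$ with $\ev_ui_u\simeq\id$ and $\ev_{u'}i_u\simeq0$ for $u'\ne u$. There are no nonzero maps from $i_ua$ to $i_{u'}b$ unless $u\le u'$, since the mapping spectra vanish in every term of the end.

The category $\Fun(P^w,\Sp)$ acts on $\LL_P^w$ pointwise. A maximal chain of up-sets in $P^w$ filters its unit, with graded pieces supported at single elements. Therefore the identity of $\LL_P^w\langle S\rangle$ has a finite filtration by maps of modules, with graded pieces $i_u\ev_u$ for $u\in S$. This proves (1).

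(2) The ``if'' part follows from (\ref{eq:finite}) and Lemma \ref{lem:ila}(2). It shows that the $i_u$ are internal left adjoints. Their images generate, so Lemma \ref{lem:ila}(1) shows that the module is dualizable and that each $\ev_u$ is an internal left adjoint.

(3) By (2), the above filtration consists of morphisms of $\X$. By additivity of localizing invariants, $E(\bigoplus_ui_u)$ is inverse to $E(\ev)$.
\end{proof}

By (2), all the structure maps between the $\LL_P^w$ are morphisms of $\X$.

\begin{definition}
For words $v$ and $w$, let $\LL_P^{v|w}\subseteq\LL_P^{vw}$ consist of the objects which vanish at every $u$ whose restriction to $w$ is not injective. There is no condition if $|w|\le1$. Refinements preserve these subcategories, and we put
\[
\LL^{v|w}=\colim_P\LL_P^{v|w}\in\X.
\]
\end{definition}

This is functorial for morphisms of words $vw\to v'w$ which restrict to the identity of $w$. The augmented cosimplicial object $I\mapsto\LL^{0^I|\emptyset}$ is $\C\to A^\bullet(\C)$.

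\begin{lemma}\label{lem:diagonal}
Let $v,w$ be words and let $a,b$ be letters. Put $c=b$ if $a=b$, and $c=0$ otherwise. Merging $a$ and $b$ into $c$ gives an exact sequence, natural in $v$,
\[
\LL^{v|abw}\to\LL^{va|bw}\xrightarrow{\rho}\LL^{v|cw}.
\]
\end{lemma}

\begin{proof}
By (R2) we may fix $P$. The functor $\rho$ is restriction along the map $d:\sigma^{vcw}\to\sigma^{vabw}$ which repeats a coordinate. This map identifies its source with the full subposet $T=\{u:u_a=u_b\}$, where we name the two positions by their letters. Indeed, if $a\ne b$, then comparable elements of $T$ have the same coordinate $u_a$. The kernel of $\rho$ is therefore $\LL_P^{v|abw}$. By Remark \ref{rem:sod}, it remains to make $\rho$ part of an adjoint retraction.

Suppose that $a=b\ne0$. Let $q$ forget the coordinate $u_a$. Then $qd=\id$, and $dq$ replaces $u_a$ by $u_b$. So $(\dagger)$ applies. The functor $q^*$ carries $\LL_P^{v|bw}$ into $\LL_P^{va|bw}$, as required.

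In the remaining cases, $T$ is a down-set or an up-set. If $a\in\{-,0\}$ and $b\in\{+,0\}$, then $u\le u'\in T$ gives $u_a\ge u'_a=u'_b\ge u_b\ge u_a$, so $T$ is a down-set. If $a\in\{+,0\}$ and $b\in\{-,0\}$, it is an up-set by symmetry. In either case, extension by zero is a fully faithful adjoint of restriction to $T$. It commutes with restriction to smaller chains and with the functors $A_\sigma\to A_\tau$, so the adjunction passes to the end (\ref{eq:finite}). It also preserves the vanishing conditions.
\end{proof}

\begin{lemma}\label{lem:vanish}
Suppose that $\C$ has adelic dimension at most $n$. Let $S_P\subseteq P^w$ be subsets such that refinements preserve the $\LL_P^w\langle S_P\rangle$, and such that $|\im u|>n+1$ for all $u\in S_P$. Then $\colim_P\LL_P^w\langle S_P\rangle\simeq0$. In particular, $\LL^{v|w}\simeq0$ if $|w|>n+1$.
\end{lemma}

\begin{proof}
Let $\pi:P'\to P$ be as in Definition \ref{def:adim}, and let $x\in\LL_P^w\langle S_P\rangle$. For each $u'\in(P')^w$, either $x_{\pi u'}\simeq0$ or $A_{u'}\simeq0$. So the transition functor from $P$ to $P'$ is zero.
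\end{proof}

\subsection{The adelic resolution}\label{ss:res}

The resolution is the case $w=\emptyset$ of the next proposition. The general case is needed in \ref{ss:descent}.

\begin{proposition}\label{prop:regular}
Let $w$ be a word and let $\epsilon\in\{+,-\}$. Then $M(K)=\LL^{\epsilon^K|w}$ is a regular functor $\Delta_+\to\X$. Moreover,
\[
\partial^rM(*)\simeq\colim_P\LL_P^{\epsilon^{[r]}w}\langle S_P\rangle,
\]
where $S_P$ consists of the maps which are injective on $[r]$ and injective on $w$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:regular}, it suffices to treat $M_P(K)=\LL_P^{\epsilon^K|w}$, naturally in $P$. The operation $\partial$ commutes with $G_p\otimes-$. So by Lemma \ref{lem:strata}(2), it suffices for regularity to show that each $G_p\otimes M_P$ is regular.

For $J\in\Delta_\bot$ and $\sigma\in\sd_pP$, let $W_\sigma^J\subseteq\sigma^{\epsilon^Jw}$ consist of the maps sending $\min J$ to $p$. This poset is covariant in $\sigma$ and contravariant in $J$. Let
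\[
F(J)\subseteq\Nat_{\sigma\in\sd_pP}(W_\sigma^J,G_p\otimes A_\sigma)
\]
consist of the objects vanishing at the maps which are not injective on $w$. Since $p=\min\sigma$, we have $W_\sigma^{*\star K}=\sigma^{\epsilon^Kw}$. As $G_p\otimes-$ preserves kernels, Lemma \ref{lem:cone} gives $G_p\otimes M_P(K)\simeq F(*\star K)$, naturally in $K\in\Delta_+$.

For an injection $i$ in $\Delta_\bot$ we have $\rho_ii=\id$ and $i\rho_i\le\id$. So $(\dagger)$ applies to precomposition with $\rho_i$ and with $i$. Both functors preserve the vanishing condition, and hence $(F(i),F(\rho_i))$ is an adjoint retraction. Lemma \ref{lem:split} now shows that $G_p\otimes M_P$ is regular.

For the last claim, the operators $d^i$ and $s^i$ of $M_P$ are induced by forgetting and by repeating the $i$-th coordinate. They form an adjoint retraction by $(\dagger)$. The kernel of $s^i$ consists of the objects vanishing where $u_i=u_{i+1}$. Apply Lemma \ref{lem:normal}.
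\end{proof}

\begin{corollary}\label{cor:laxdescent}
Suppose that $\C$ has adelic dimension at most $n$, and let $M$ be as in Proposition \ref{prop:regular}. Then $\partial^rM(*)\simeq\partial^rM(\emptyset)\simeq0$ for $r>n$. Hence $EM(\emptyset)\simeq\Tot_mEM$ for every localizing invariant $E$ and every $m\ge n$.
\end{corollary}

\begin{proof}
The category $\partial^rM(*)$ vanishes by Lemma \ref{lem:vanish}, and $\partial^rM(\emptyset)$ embeds into it. Now use Lemma \ref{lem:regular}.
\end{proof}

\begin{theorem}\label{thm:res}
Let $M(K)=\LL^{+^K|\emptyset}$, and put $\Z^r=\partial^rM(\emptyset)$ and $\N^r=\partial^rM(*)$. These have the properties stated in Theorem \ref{thm:A}. Part (2) holds with the adelic dimension of $\C$ in place of $\dim X$.
\end{theorem}

\begin{proof}
We have $\Z^0\simeq\C$ by Proposition \ref{prop:limit}. The sequences $\Z^r\to\N^r\to\Z^{r+1}$ are exact by Proposition \ref{prop:regular} and Lemma \ref{lem:regular}. Part (1) follows from the formula in Proposition \ref{prop:regular} and Lemma \ref{lem:structure}(1). Part (2) follows from Corollary \ref{cor:laxdescent} and Lemma \ref{lem:adim}.

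For (3), the morphisms of words $+^K\to0^K$ give a map $M\to A^\bullet(\C)$ of cosimplicial objects under $\C$. For each $P$ it is the functor $\ev$, which $E$ inverts by Lemma \ref{lem:structure}(3). If $X$ is finite, there is a finest $P$. If $E$ is finitary, we may pass to the colimit. In both cases $EM\simeq E(A^\bullet\C)$, and Lemma \ref{lem:regular} applies.
\end{proof}

\subsection{The motivic limit diagram of a stratification}\label{ss:descent}

The last step above is not available for infinite $X$ and general $E$. We replace it by an induction which uses all words.

\begin{theorem}\label{thm:descent}
Suppose that $\C$ has adelic dimension at most $n$. For every localizing invariant $E:\X\to\V$ and every $m\ge n$, the map $E(\C)\to\Tot_mE(A^\bullet\C)$ is an equivalence.
\end{theorem}

\begin{proof}
Composing with the mapping spectrum functors of $\V$, in a larger universe if necessary, we may assume $\V=\Sp$. For words $v,w$, define the defect
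\[
D(v|w)=\fib\Big(E(\LL^{v|w})\to\lim_{I\in\Delta}E(\LL^{0^Iv|w})\Big).
\]
We first show that $D(\emptyset|\emptyset)\simeq0$, using four facts.

\smallskip
(i) \emph{If $|w|>n+1$, then $D(v|w)\simeq0$.} This follows from Lemma \ref{lem:vanish}.

\smallskip
(ii) \emph{With $a,b,c$ as in Lemma \ref{lem:diagonal}, there is a fiber sequence}
\[
D(v|abw)\to D(va|bw)\to D(v|cw).
\]
Apply that lemma with $0^Iv$ in place of $v$, naturally in $I\in\Delta_+$.

\smallskip
(iii) \emph{For every word $w$, we have $D(\emptyset|0w)\simeq0$.} A monotone map $I\star *\to I'\star *$ preserving greatest elements gives a morphism of words $0^I0w\to0^{I'}0w$ which is the identity on $0w$. So $I\mapsto E(\LL^{0^I|0w})$ is split.

\smallskip
(iv) \emph{For every word $w$ and each $\epsilon\in\{+,-\}$, we have $D(\emptyset|w)\simeq\lim_{K\in\Delta}D(\epsilon^K|w)$.} Since limits commute, it suffices to show that $K\mapsto E(\LL^{0^I\epsilon^K|w})$ is a limit diagram for each $I\in\Delta_+$. For $I=\emptyset$, this follows from Corollary \ref{cor:laxdescent} by taking the limit over $m$. For $I\ne\emptyset$, the diagram is split, with the last element of $I$ serving as the adjoined least element. Here we use that a morphism of words may send a letter $\epsilon$ to a letter $0$.

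\smallskip
For $s\ge1$, let $H(s)$ be the statement that $D(v|w)\simeq0$ for all $v$ and all $w$ of length $s$. By (i), $H(n+2)$ holds. Assume $H(s+1)$, and let $bw$ be a word of length $s$ with first letter $b$. The first term in (ii) vanishes, so we can absorb the letters of $v$ one at a time. This gives
\begin{equation}\label{eq:absorb}
D(v|bw)\simeq
\begin{cases}
D(\emptyset|bw)&\text{if all letters of $v$ equal $b$,}\\
D(\emptyset|0w)\simeq0&\text{otherwise,}
\end{cases}
\end{equation}
where the vanishing is (iii). Choose $\epsilon\in\{+,-\}$ different from $b$. By (\ref{eq:absorb}), $D(\epsilon^K|bw)\simeq0$ for every nonempty $K$. So $D(\emptyset|bw)\simeq0$ by (iv), and then (\ref{eq:absorb}) gives $H(s)$.

Thus $H(1)$ holds. A single letter to the right of the bar imposes no condition, so $D(v{+}|\emptyset)=D(v|{+})\simeq0$ for all $v$. By (iv) with $w=\emptyset$, we get $D(\emptyset|\emptyset)\simeq0$. That is,
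\[
E(\C)\simeq\Tot E(A^\bullet\C).
\]

It remains to show that the tower of partial totalizations is constant from $\Tot_n$ on. Up to a shift, the homotopy groups of $\fib(\Tot_r\to\Tot_{r-1})$ are the common kernel of the codegeneracies on $\pi_*E(A^r\C)$. For $j\ge0$ and $k\ge1$, Lemma \ref{lem:diagonal} gives an exact sequence
\[
\LL^{0^j|0^{k+1}}\to\LL^{0^{j+1}|0^k}\to\LL^{0^j|0^k},
\]
where exponents now denote lengths. Its second map is the restriction of $s^j$, and it has the section $d^j$. So these sequences give short exact sequences on $\pi_*E$. By induction on $k$, the group $\pi_*E(\LL^{0^j|0^k})$ is the common kernel of the $s^i$ with $i\ge j$ in $\pi_*E(A^{j+k-1}\C)$. Taking $j=0$, the common kernel of all codegeneracies in degree $r$ is $\pi_*E(\LL^{\emptyset|0^{r+1}})$. This vanishes for $r>n$ by Lemma \ref{lem:vanish}.
\end{proof}

Together with Lemma \ref{lem:adim}, this proves Theorem \ref{thm:B}.

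\subsection{Adelic descent over rings}\label{ss:rings}

Let $R$ be an $\mathbb{E}_\infty$-ring and let $Y=\Spec\pi_0R$. A \emph{Thomason subset} $T\subseteq Y$ is a union of subsets $V(I)$ with $I$ finitely generated. The $I$-nilpotent modules for these $I$ generate a smashing ideal $\Gamma_T$ of $\Mod_R$, and $T\mapsto\Gamma_T$ is a lattice homomorphism. So each lattice of Thomason subsets stratifies $\Mod_R$ over its Stone dual $X$. The points of a finite quotient of $X$ are the atoms $W\subseteq Y$ of the Boolean algebra generated by a finite sublattice.

\begin{proof}[Proof of Corollary \ref{cor:C}]
(1) A prime filter of a lattice is determined by the generators it contains. So $X$ embeds as a poset into $Y\times\{0<1\}^k$. Hence $\dim X\le n+k$, and Theorem \ref{thm:B} applies.

Now let $\pi_0R$ be Noetherian, and suppose that the lattice contains the sets $Y^{\ge i}$ of points of codimension at least $i$. We may take $n=\dim Y$, so that they define a finite quotient $[n]$. Let $P$ be any refinement of it. Each $W\in P$ lies in one of the sets $Y^i$ of points of codimension $i$.

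The sets $W\cup Y^{\ge i+1}$ for $W\subseteq Y^i$ are closed under specialization, and hence Thomason. Adjoining them to the finite sublattice does not change its atoms. By Lemma \ref{lem:strata}(1) and (2), it does not change the classes of $G_W$-equivalences or the functors $\phi_W$ either. It makes distinct atoms $W,W'\subseteq Y^i$ incomparable, so $G_W\otimes\phi_{W'}(-)\simeq0$ by Lemma \ref{lem:strata}(4).

Consequently $\id\to\prod_{W\subseteq Y^i}\phi_W$ is a $G_W$-equivalence for each $W\subseteq Y^i$, and hence a $G_i$-equivalence. Its target is $G_i$-local, so $\phi_i\simeq\prod_{W\subseteq Y^i}\phi_W$. Composites along nonmonotone sequences vanish, and therefore $A_{[n]}^\bullet\to A_P^\bullet$ is an equivalence. Thus $A^\bullet(\C)\simeq A_{[n]}^\bullet$, and its totalization after applying $E$ is the right side of (\ref{eq:kim}) for the codimension filtration. This is the limit in \cite[Th.~1.4]{Kim}.

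\smallskip
(2) We show that the adelic dimension is at most $1$. A finite quotient of $\Spec R$ is a chain $[l]$, given by nonzero nonunits $f_i$ with $V(f_1)\supsetneq\dots\supsetneq V(f_l)$. Let $\sigma\subseteq[l]$ have at least three elements, and put $i=\min\sigma$ and $j=\max\sigma$. Then $i\le j-2$.

Let $\mathfrak{q}=\bigcap_mf_j^mR$ and $B=\Mod_{R/\mathfrak{q}}$, a commutative algebra in $\X$. Since $f_j$ acts invertibly on $\mathfrak{q}$, the map $\C\to B\otimes\C$ is a $G_j$-equivalence. Each $\phi_p$ takes $B$-modules to $B$-modules, by its defining formula. So $\phi_j\C\simeq\phi_j(B\otimes\C)$ is a $B$-module, and so is $A_{\sigma\setminus\{i\}}$.

On the other hand, $f_{j-1}$ divides no power of $f_j$. As $R$ is a valuation ring, $f_{j-1}\in\mathfrak{q}$. Since $f_{j-1}$ is invertible on $G_i$, we get $G_i\otimes B\simeq0$. Hence $A_\sigma=\phi_iA_{\sigma\setminus\{i\}}\simeq0$.

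Theorem \ref{thm:B} now gives $E(\C)\simeq\Tot_1E(A^\bullet\C)$. By the split exact sequence $\LL^{\emptyset|00}\to A^1\C\to A^0\C$, this is the fiber of a map $E(A^0\C)\to E(\LL^{\emptyset|00})$, which is the stated sequence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:D}]
The ``if'' parts follow from Theorem \ref{thm:descent}. For the converses, put
\[
F^m(\C)=\fib\big(\K(\C)\to\Tot_{m-1}\K(A^\bullet\C)\big),\qquad F^0(\C)=\K(\C).
\]
Say that a class in $\K_*(\C)$ has \emph{filtration at least $m$} if it lifts to $\pi_*F^m(\C)$.

\smallskip
\emph{Step 1: boundary maps raise the filtration.} Let $Z\subseteq X$ be closed. By Lemma \ref{lem:strata}(1), the sequence
\[
A^r(\Gamma_Z\otimes\C)\to A^r(\C)\to A^r(L_Z\otimes\C)
\]
is the inclusion of a direct factor followed by the projection to its complement. Indeed, for fine enough $P$ it splits $\prod_uA_u$ according to whether $u(r)$ lies in $Z$, compatibly with refinement. So each $F^m$ takes $\Gamma_Z\otimes\C\to\C\to L_Z\otimes\C$ to a fiber sequence. The group $\pi_*(F^m/F^{m+1})$ is a natural summand of $\pi_{*+m}\K(A^m)$, so the boundary map is zero on it. Hence $\K_{*+1}(L_Z\otimes\C)\to\K_*(\Gamma_Z\otimes\C)$ takes classes of filtration at least $m$ to classes of filtration at least $m+1$.

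\smallskip
\emph{Step 2: Koszul classes.} Let $\mathfrak{p}$ be a prime of height $m\ge1$. Let $S=(\pi_0R)_\mathfrak{p}$, which is an $R$-algebra because $R$ is connective. Choose $f_1,\dots,f_m\in\pi_0R$ forming a system of parameters of $S$, and put
\[
\D_j=\Gamma_{V(f_1,\dots,f_j)}\otimes\Mod_{S[1/f_{j+1}\cdots f_m]},\qquad\C_m=\D_m.
\]
Step 1 with $Z=V(f_j)$ applies to the boundary maps $\K_{*+1}(\D_{j-1})\to\K_*(\D_j)$. By multiplicativity, their composite sends the symbol $\{f_1,\dots,f_m\}\in\K_m(\D_0)$ to the class $x_m\in\K_0(\C_m)$ of the Koszul complex, up to sign. So $x_m$ has filtration at least $m$.

The class $x_m$ is nonzero. Indeed, the alternating sum of the lengths of Koszul homology is the multiplicity of $(f_1,\dots,f_m)$, which is positive \cite[Ch.~IV]{Ser}. If $\dim X>n$, we take $m=n+1$ and find that $\K(\C_m)\to\Tot_n\K(A^\bullet\C_m)$ is not injective on $\pi_0$.

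\smallskip
\emph{Step 3: infinite dimension.} Suppose $\dim X=\infty$. Choose $\C_m$ as above for every $m\ge1$, and let $\C=\bigoplus_m\C_m$. Then $\K_0(\C)=\bigoplus_m\K_0(\C_m)$. Since $x_m$ vanishes in $\Tot_{m-1}$, the sums $x_1+\dots+x_k$ define an element of $\lim_k\pi_0\Tot_k\K(A^\bullet\C)$. By the Milnor sequence, it lifts to $\pi_0\Tot\K(A^\bullet\C)$.

If descent held for $\C$, this lift would come from some $y=(y_m)\in\bigoplus_m\K_0(\C_m)$. Projecting to $\C_m$, we see that $y_m$ and $x_m$ have the same image in $\pi_0\Tot_m\K(A^\bullet\C_m)$. By Lemma \ref{lem:adim}, $\C_m$ has adelic dimension at most $m$. So Theorem \ref{thm:descent} gives $y_m=x_m\ne0$ for every $m$, which is impossible in a direct sum.
\end{proof}

\end{document}
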